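# Double-Trace Flows on Curved Backgrounds: Determinants and Central Charges in AdS/CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** A double-trace deformation changes the partition function of a large $N$ CFT by a boundary determinant, and that of its dual by a ratio of bulk determinants. Hartman and Rastelli matched the two mode by mode in pure AdS. We prove that the renormalized quantities agree on general conformally compact Einstein backgrounds, in any boundary dimension $d\ge2$ and at finite, position-dependent coupling. For even $d$ we show that the integrated Weyl anomaly changes by a polynomial in the operator dimension, given exactly by the first $d/2+1$ bulk heat coefficients. This yields a closed formula for the change of $C_T$ in every even dimension, and shows that $C_T$ decreases along these flows.

## 1. Introduction

This note compares the bulk and boundary descriptions of a double-trace flow on backgrounds without symmetry. The flow is generated by $f\mathcal O^2$, where $\mathcal O$ has dimension $d/2-\nu$ with $0<\nu<1$, and it ends at a fixed point where the dimension is $d/2+\nu$. In the bulk only a boundary condition changes [1].

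The change of the type A central charge was computed on the two sides in [2, 3]. Hartman and Rastelli [4] explained the agreement by showing that, in pure AdS, each ratio of radial determinants equals the corresponding boundary eigenvalue. Their argument needs separation of variables, and it matches the terms of two divergent sums rather than their renormalized values.

The renormalized identity was later established for hyperbolic space and thermal AdS [5]. For a boundary at finite distance there is a formal argument for general backgrounds [6], and there are rigorous gluing formulas [7]. The closest result to ours is Guillarmou's [8]. He proved the identity for a general class of asymptotically hyperbolic manifolds when $d$ is odd and $f=0$. He singled out even $d$, where central charges appear, as an open case.

For even $d$, Bugini and Diaz [9] obtained the type B charges in $d=4,6$ from the bulk heat kernel, following earlier work on special backgrounds [10]. The case $d=8$ is reported in [11]. These computations assume the determinant identity, and they assume that the bulk heat expansion effectively terminates ("WKB exactness"). They were checked independently at integer $\nu$.

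We prove three results for a minimally coupled bulk scalar.

1. The determinant identity holds in every dimension $d\ge2$ and along the whole flow, for both the logarithmic and the finite part. The precise statement is (4.1).
2. For $d=2n$, the heat coefficients $b_k$ with $k>n$ have no logarithmic divergence. The others give the change of the full integrated anomaly, by (5.1). This justifies both assumptions of [9], in the form needed for the anomaly.
3. For every $d=2n\ge4$, with $C_B$ the value of $C_T$ for a free scalar,
$$
\frac{C_T^{UV}-C_T^{IR}}{C_B}=\frac{n\,\Omega(\nu)-\nu\,\Omega'(\nu)}{(n-1)!\,(n+1)!}>0,\qquad \Omega(\nu)=\nu\prod_{j=1}^n(j^2-\nu^2).\tag{1.1}
$$

Separation of variables is replaced by an operator that intertwines the curved radial problem with Bessel's equation and depends polynomially on $\nu^2$. Sections 2 and 3 define the two sides, section 4 relates them, and section 5 evaluates the central charges. An appendix contains the estimates.

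## 2. Boundary: the double-trace determinant on a curved manifold

Place the UV theory on a closed manifold $(M,h)$, and let $\Lambda^{-1}$ be the two-point function of $\mathcal O$. The auxiliary field argument of [3] uses neither symmetry nor constancy of $f$. For $W=\log Z$ and smooth real $f$ it gives, after dropping the ultralocal factor $\det f$,
$$
W_f-W_{IR}=-\tfrac12\log\det D,\qquad D=\Lambda+f.\tag{2.1}
$$
We assume that $D$ is invertible.

### 2.1. Regularized traces

Put $A=-\nabla^2+1$. An operator on $M$ has *order $m$* if it maps $H^{s+m}(M)$ to $H^s(M)$ for all $s$. If $m<-d$ it is trace class. Let $\Psi^m$ denote the classical pseudodifferential operators, with symbols $\sum_j\sigma_{m-j}(y,\xi)$.

We use the following standard facts [12]. The power $A^w$ lies in $\Psi^{2w}$, and taking a commutator with $A^w$ or $\log A$ gains one order. For $S\in\Psi^m$ the function $\operatorname{tr}(A^{-s/2}S)$ is meromorphic, with
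$$
\operatorname{tr}(A^{-s/2}S)=\frac{\operatorname{res}S}{s}+\operatorname{tr}_AS+O(s),\qquad \operatorname{res}S=\frac1{(2\pi)^d}\int_M\int_{|\xi|=1}\sigma_{-d}.\tag{2.2}
$$
The Wodzicki residue $\operatorname{res}$ is local and cyclic. The finite part, which we always write as $\operatorname{tr}_A$, is cyclic up to a residue:
$$
\operatorname{tr}\big(A^{-s/2}[S,S']\big)=\operatorname{tr}\big(A^{-s/2}S'(A^{-s/2}SA^{s/2}-S)\big)\ \xrightarrow{s\to0}\ -\tfrac12\operatorname{res}\big(S'[\log A,S]\big).\tag{2.3}
$$

Two kinds of operator will give no pole. Call $S$ *even of order $m$* if $\sigma_{m-j}(y,-\xi)=(-1)^j\sigma_{m-j}(y,\xi)$. Second-order differential operators and powers of $A$ are even. Evenness survives products, adjoints, inverses and commutators with $\log A$. By (2.2), an even operator of order $m$ has zero residue unless $m+d\in\{0,2,4,\dots\}$.

Call an operator *negligible of degree $m$* if it is a finite sum of terms
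$$
\tau^{ij}\nabla_i\nabla_j\,A^{(m-d-2)/2}(\log A)^p,\qquad \tau^i{}_i=0,\tag{2.4}
$$
plus an operator of order below $m-d$. For $m=0$ its regularized trace has no pole at $s=0$, because $\tau^{ij}\xi_i\xi_j$ averages to zero on the sphere and the logarithms are $s$-derivatives. Multiplication by $\text{const}\cdot A^{m'/2}$ plus lower order terms preserves negligibility and adds $m'$ to the degree.

### 2.2. The determinant and the anomaly

In section 4.2 we show that the holographic two-point function has the form
$$
\Lambda=c_\nu A^\nu(1+K_0+\mathcal N),\qquad c_\nu=4^{-\nu}\,\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}.\tag{2.5}
$$
Here $K_0\in\Psi^{-1}$ is even of order $0$ with a locally determined symbol, and $\mathcal N$ is negligible of degree $0$. Hence $D=c_\nu A^\nu(1+K)$, where $K=K_0+\mathcal N+c_\nu^{-1}A^{-\nu}f$ has negative order. We define
$$
\log\det D=\operatorname{tr}_A\log(c_\nu A^\nu)+\sum_{j=1}^{p-1}\frac{(-1)^{j+1}}{j}\operatorname{tr}_AK^j+\log{\det}_p(1+K).\tag{2.6}
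$$
In this formula $\det_p$ is the Fredholm determinant with its first $p-1$ traces removed, and the result is independent of $p$ for large $p$. It is a covariant version of the zeta-regulated mode sum of [3].

A term containing $j$ factors of $f$ and no $\mathcal N$ is even of order $-2\nu j$. It has no pole provided that
$$
f=0,\qquad\text{or}\qquad j\nu\notin\{\tfrac d2,\ \tfrac d2-1,\ \dots\}\ \text{ for all integers }j\ge1.\tag{2.7}
$$
We assume (2.7), and return to the excluded discrete set of masses at the end of section 4.

With a dot denoting $\partial_\nu$ at fixed $f$,
$$
\dot\Lambda D^{-1}=\dot c_\nu/c_\nu+\log A+A^\nu\dot K(1+K)^{-1}A^{-\nu}.\tag{2.8}
$$
Differentiate (2.6) and reorder the factors using (2.3). A product of $\mathcal N$ with any further factor of $K$ is trace class, and terms with $f$ have no pole. Only terms built from $K_0$ can therefore leave a residue, and
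$$
\partial_\nu\log\det D=\operatorname{tr}_A(\dot\Lambda D^{-1})+\operatorname{res}S_0,\qquad \int_M f\frac{\delta}{\delta f}\log\det D=\operatorname{tr}_A(fD^{-1}).\tag{2.9}
$$
The operator $S_0$ is even of order $0$, has a local symbol, and does not depend on $f$.

Finally, rescale all lengths by $\ell$, so that $A\to\ell^{-2}A$ and $f\to\ell^{-2\nu}f$ with $K$ fixed. Then (2.1) shifts by $\mathcal A\log\ell$, where
$$
\mathcal A(\nu)=\nu\,\zeta_A(0)-\tfrac12\operatorname{res}\log(1+K_0),\qquad\zeta_A(0)=\operatorname{tr}_A1.\tag{2.10}
$$
The logarithm is its power series, of which only $d$ terms contribute. Thus $\mathcal A$ is the integrated Weyl anomaly of the UV theory minus that of the IR theory. It vanishes for odd $d$ by evenness.

## 3. Bulk: mixed boundary conditions without symmetry

Let $(X,g)$ be a conformally compact Einstein manifold with unit AdS radius and smooth conformal boundary $(M,h)$. In a collar of the boundary [13],
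$$
g=\frac{dx^2+h_x}{x^2},\qquad h_x=\sum_{2k\le d}x^{2k}h_{(2k)}+x^d(\tau+\tau'\log x)+O(x^{d+\delta}),\tag{3.1}
$$
for any $0<\delta<1$. The error bound is stable under $\theta=x\partial_x$ and under derivatives along $M$. The $h_{(2k)}$ are local functions of $h_{(0)}=h$. The tensors $\tau,\tau'$ are traceless, and $\tau'$ occurs only for even $d\ge4$. Until section 5.2 we use Einstein's equations only through (3.1).

Write $\phi=x^{d/2}J^{-1/2}u$, with $J=(\det h_x/\det h)^{1/2}$. The measure becomes $\frac{dx}x\,d\mathrm{vol}_h$. The wave equation with $m^2=\nu^2-d^2/4$ becomes $(H+\nu^2)u=0$, where
$$
H=-\Box-\tfrac{d^2}4=-\theta^2+V(x),
$$
$$
V=-x^2J^{1/2}\nabla_{h_x}^2J^{-1/2}+\tfrac12\theta^2\log J+\tfrac14(\theta\log J)^2-\tfrac d2\theta\log J .
$$
Traceless tensors do not affect $J$ at first order. So, with $k_0=\lfloor d/2\rfloor+1$,
$$
V=\sum_{k=1}^{k_0}x^{2k}V_k+x^{d+2}(\tau+\tau'\log x)^{ij}\nabla_i\nabla_j+x^{d+\delta}V_R.\tag{3.2}
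$$
The $V_k$ are differential operators on $M$ of order at most two, and $V_1-A$ is a function. The remainder $V_R$ is a quadratic polynomial in $x\nabla$ with bounded coefficients. For $k\le d/2$ the $V_k$ are, up to constants, the building blocks of Juhl's formulas [14].

We assume that $H+\nu^2$ has no square-integrable zero mode. For each smooth $\beta$ there is then a unique solution, constructed in the appendix, with
$$
u=E\beta=x^{-\nu}\beta+x^\nu\alpha+O(x^{\nu+\eta}),\qquad\alpha=-\Lambda\beta,\tag{3.3}
$$
for some $\eta>0$. The tree-level dictionary identifies this $\Lambda$ with the one in section 2, for a suitable normalization of $\mathcal O$. As in [4], this identification is the input. Green's identity shows that $\Lambda$ is symmetric.

The deformation imposes $\alpha=f\beta$ [1], and the IR fixed point has $\beta=0$. Call the two propagators $G_f$ and $G_\infty$. For a compactly supported source $j$, Green's identity shows that $G_\infty j$ has $\alpha=E^*j/2\nu$. The field $G_\infty j+E\beta$ therefore obeys the mixed condition exactly when $D\beta=E^*j/2\nu$. Hence
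$$
G_f-G_\infty=\frac1{2\nu}ED^{-1}E^*.\tag{3.4}
$$

### 3.1. A bulk regulator

Following [2, 5, 8], we define the bulk determinant through its mass derivative, which is the integral of the propagator at coincident points. The kernel (3.4) is smooth, so only the infinite volume needs a regulator. Extend $x$ to a positive function on $X$ and set, for $\operatorname{Re}z>d$,
$$
I(z)=2\nu\int_Xx^z\,(G_f-G_\infty)(p,p)\,d\mathrm{vol}_g=\operatorname{tr}\big(B(z)D^{-1}\big),\qquad B(z)=E^*x^zE.\tag{3.5}
$$
This is the regulated $\nu$-derivative of $\log(\mathrm{Det}_f/\mathrm{Det}_\infty)$. A pole $1/z$ corresponds to $\log(1/\epsilon)$ for a cutoff at $x=\epsilon$.

## 4. Matching the bulk and boundary determinants

Our first result is that $I(z)$ continues meromorphically to $z=0$, where
$$
\boxed{\,I(z)=\frac2z\Big[\int_M f\frac{\delta}{\delta f}\log\det D-\mathcal A'(\nu)\Big]+\partial_\nu\log\det D+C(\nu)+O(z).\,}\tag{4.1}
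$$
The term $C(\nu)$ is the integral of a local density built from $h$. It does not depend on $f$ or on the interior of $X$, and it vanishes for odd $d$.

The finite parts therefore agree exactly in odd dimensions, and up to a local counterterm in even dimensions. The pole is also the one the boundary theory predicts. Its second term comes from $-2\mathcal A\log(1/\epsilon)$ in $\log\det D$. Its first term appears if one differentiates at fixed dimensionless coupling $\epsilon^{2\nu}f$. We now prove (4.1).

### 4.1. An intertwining operator

The model operator $H_0=-\theta^2+x^2A$ reduces to Bessel's equation on each eigenspace of $A$. We relate $H$ to it by an operator version of Olver's expansions in Bessel functions [15].

To a polynomial $r(\theta;\mu)=\sum r_{ml}\theta^m\mu^l$ with coefficients in $\Psi^0$, assign the operator
$$
[r]=\sum r_{ml}\,\theta^m(-H_0)^l .
$$
Clearly $\theta[r]=[\theta r]$ and $[r]H_0=-[\mu r]$. From $x^2\theta=(\theta-2)x^2$ and $x^2=A^{-1}(\theta^2+H_0)$ we also get
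$$
x^2[r]=\big[\,r(\theta-2;\mu)\,A^{-1}(\theta^2-\mu)\,\big].
$$
Iterating this rule gives, for $U=[r]$,
$$
\Big(-\theta^2+\sum_{k=1}^{k_0}x^{2k}V_k\Big)U-UH_0=-\sum e_{ml}\,\theta^m\,x^2A\,(-H_0)^l,\tag{4.2}
$$
where the $e_{ml}$ are the coefficients of
$$
e(\theta;\mu)=r(\theta;\mu)-\sum_{k=1}^{k_0}V_k\,r(\theta-2k;\mu)\,A^{-k}\prod_{i=1}^{k-1}\big((\theta-2i)^2-\mu\big).\tag{4.3}
$$

We claim that $r$ can be chosen so that $r-1$ has coefficients in $\Psi^{-1}$ and $e$ has coefficients in $\Psi^{-d-1}$.

Start with $r=1$, for which $e$ has coefficients in $\Psi^{-1}$. Suppose at some stage they lie in $\Psi^{-j}$. The difference equation
$$
\tilde r(\theta;\mu)-\tilde r(\theta-2;\mu)=-e(\theta;\mu)
$$
has a polynomial solution with coefficients in $\Psi^{-j}$. Add it to $r$. In (4.3), the term $V_1\tilde r(\theta-2)A^{-1}$ equals $\tilde r(\theta-2)$ modulo $\Psi^{-j-1}$, and the new terms with $k\ge2$ lie in $\Psi^{-j-2}$. The new $e$ thus has coefficients in $\Psi^{-j-1}$, and $d$ steps prove the claim.

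All the coefficients are even of order $0$ and have local symbols. We set
$$
R(\theta)=r(\theta;\theta^2),\qquad\rho(\theta)=\operatorname{res}\log R(\theta).
$$
Both are polynomials in $\theta$.

### 4.2. The bulk-to-boundary propagator

Let $\psi_0(\omega)=2^{1-\nu}\mathcal K_\nu(\omega)/\Gamma(\nu)$, with $\mathcal K_\nu$ the Bessel function. The decaying solution of $(H_0+\nu^2)w=0$ is
$$
w=A^{\nu/2}\psi_0(x\sqrt A)=x^{-\nu}-c_\nu x^\nu A^\nu+O(x^{2-\nu}).
$$
By (4.2), an approximate solution of the curved problem is
$$
Uw=r(\theta;\nu^2)\,w=x^{-\nu}R(-\nu)-c_\nu x^\nu R(\nu)A^\nu+O(x^{2-\nu}).
$$
The operator $R(-\nu)$ has index zero. After adding a finite rank smoothing operator to $r$, we may take it to be invertible near any given $\nu$.

The appendix controls the difference between $E$ and $UwR(-\nu)^{-1}$, and proves the following two statements, with smooth dependence on $\nu$.

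**(a)** The operator $\Lambda-c_\nu R(\nu)A^\nu R(-\nu)^{-1}$ is negligible of degree $2\nu$.

**(b)** Both $B(z)$ and $\operatorname{tr}(B(z)D^{-1})$ continue meromorphically past $z=0$. Near that point $B(z)=z^{-1}A^{-z/2}\Phi(z)$ with $\Phi$ holomorphic. Up to a negligible operator of degree $2\nu$, $\Phi(z)$ is even of order $2\nu$, with a local symbol whose leading term is a multiple of $|\xi|^{2\nu}$.

Statement (a) is (2.5), with $1+K_0=A^{-\nu}R(\nu)A^\nu R(-\nu)^{-1}$. Since $\operatorname{res}$ is cyclic, $\operatorname{res}\log$ is additive on $1+\Psi^{-1}$ and invariant under conjugation. Hence
$$
\mathcal A(\nu)=\nu\,\zeta_A(0)-\tfrac12\big(\rho(\nu)-\rho(-\nu)\big).\tag{4.4}
$$
On every background, then, the anomaly is an odd polynomial in $\nu$. In particular it vanishes at the Breitenlohner–Freedman bound, which matches the integration constant chosen in [2].

### 4.3. Comparing the two regulators

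The first two Taylor coefficients of $\Phi$ follow from the Maass–Selberg relation. Let $u=E\beta$, so that $(H+\nu^2)\dot u=-2\nu u$. Green's identity and (3.3) give
$$
\begin{aligned}
\int_{x>\epsilon}u^2&=-\frac1{2\nu}\Big[\langle\theta\dot u,u\rangle-\langle\dot u,\theta u\rangle\Big]_{x=\epsilon}\\
&=\frac{\epsilon^{-2\nu}}{2\nu}\langle\beta,\beta\rangle-2\log\frac1\epsilon\,\langle\beta,\Lambda\beta\rangle+\langle\beta,\dot\Lambda\beta\rangle+o(1).
\end{aligned}
$$
Equivalently, $B(z)=-2\Lambda/z+\dot\Lambda+O(z)$, so
$$
\Phi(z)=-2\Lambda+z\big(\dot\Lambda-(\log A)\Lambda\big)+z^2\Phi_2(z).
$$
Insert this in (3.5) and put $\Xi(z)=\operatorname{tr}(A^{-z/2}\Lambda D^{-1})$. By (b) and (2.2),
$$
I(z)=\operatorname{tr}\big(A^{-z/2}\dot\Lambda D^{-1}\big)+2\Big(\Xi'(z)-\frac{\Xi(z)}z\Big)+\operatorname{res}\big(\Phi_2(0)D^{-1}\big)+O(z).\tag{4.5}
$$
The residue is taken term by term in the expansion of $D^{-1}$, and negligible terms do not contribute to it.

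By (2.8), the first term of (4.5) is
$$
z^{-1}\,\partial_\nu\operatorname{res}\log(1+K_0)+\operatorname{tr}_A(\dot\Lambda D^{-1})+O(z).
$$
Since $\Lambda D^{-1}=1-fD^{-1}$, the function $\Xi$ is regular at $z=0$. The second term is therefore
$$
-\frac2z\big(\zeta_A(0)-\operatorname{tr}_A(fD^{-1})\big)+O(z).
$$
In the third term, (2.7) removes everything that contains $f$. What remains is the residue of an even operator of order $0$, which is local and vanishes for odd $d$. Using (2.9) and (2.10) we obtain (4.1).

Equation (4.5) holds without (2.7), and $\Xi'-\Xi/z$ never has a constant term. At the excluded masses the bulk finite part is thus still $\operatorname{tr}_A(\dot DD^{-1})$ plus a local term, which may now contain $f$.

## 5. Central charges from the bulk heat kernel

Let $d=2n$, and define the bulk heat coefficients by
$$
e^{-tH}(p,p)\sim(4\pi t)^{-(d+1)/2}\sum_{k\ge0}b_k(p)\,t^k .
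$$
Let $L_k$ be the coefficient of $\log(1/\epsilon)$ in $\int_{x>\epsilon}b_k\,d\mathrm{vol}_g$. Our second result is
$$
\boxed{\,L_k=0\ \text{ for }k>n,\qquad\mathcal A(\nu)=\frac1{(4\pi)^n}\sum_{j=0}^n\frac{(-4)^j\,j!}{(2j+1)!}\,L_{n-j}\,\nu^{2j+1}.\,}\tag{5.1}
$$

### 5.1. The logarithmic term of the heat trace

Each derivative along $M$ in $b_k$ comes with a factor of $x$. At order $x^d$ the tensors $\tau,\tau'$ therefore enter linearly and undifferentiated. By rotation invariance they enter only through their traces, which vanish. So we may replace $h_x$ by the even polynomial in (3.1), which makes the compactified metric smooth.

For such metrics, $t^{(d+1)/2}e^{-tH}(p,p)$ is smooth in $(\sqrt t,p)$ up to $t=0$ and $x=0$ [16]. Hence
$$
\mathcal L(t)\equiv\operatorname*{Res}_{z=0}\operatorname{Tr}(x^ze^{-tH})\sim(4\pi t)^{-n-1/2}\sum_kL_kt^k.\tag{5.2}
$$
We compute $\mathcal L(t)$ exactly, by a commutator argument modelled on Melrose's proof of the index theorem [17].

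Replace $H$ by $\hat H=H_0+\chi(x)(V-x^2A)$ on $\mathbb R_+\times M$, where the cutoff $\chi$ equals $1$ near $x=0$. By finite propagation speed, this changes the diagonal of the heat kernel by $O(x^\infty)$. It therefore leaves $\mathcal L$ unchanged.

Let $\mathcal D^m$ be the Sobolev scale defined by $(H_0+1)^{m/2}$. By uniform ellipticity $\hat H$ defines the same scale. Both heat operators are thus bounded on each $\mathcal D^m$, and smoothing for $t>0$. Call an operator *small* if it is trace class from $\mathcal D^{-m}$ to $\mathcal D^m$ for all $m$. For small $S$, $\operatorname{Tr}(x^zS)$ is holomorphic in $\operatorname{Re}z>0$ and bounded as $z\to0$, so it does not affect the residue.

If $a>0$ and $a+b>d$, then $x^aA^{-b/2}$ is trace class from $\mathcal D^{m+k}$ to $\mathcal D^m$ for large $k$. Indeed, on an eigenspace $A=\kappa^2$ the substitution $x\to x/\kappa$ gives $\kappa^{-a-b}$ times a fixed one-dimensional operator. That operator is trace class, because $x^a$ decays at $0$ and the potential confines at $\infty$. The sum of $\kappa^{-a-b}$ converges by Weyl's law.

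Put $U'=\sum_{j=0}^d(1-U)^j$ and $\mathcal E=1-UU'=(1-U)^{d+1}$. The coefficients of $\mathcal E$ lie in $\Psi^{-d-1}$. By (4.2), each term of $\hat HU-UH_0$ contains a trace class factor of the above kind, with $(a,b)=(2,d-1)$ or $(2k_0,0)$. So does $(\hat H-H_0)A^{-(d+1)/2}$.

In Duhamel's formula one of the two heat operators always acts for a time of at least $t/2$. It follows that $e^{-t\hat H}U-Ue^{-tH_0}$ and $(e^{-t\hat H}-e^{-tH_0})\mathcal E$ are small. Therefore
$$
e^{-t\hat H}=Ue^{-tH_0}U'+e^{-tH_0}\mathcal E+\text{small}.
$$
For $\operatorname{Re}z>d$ we may use cyclicity of the trace. Writing $S_z=x^{-z}Sx^z$ and dropping the small term,
$$
\operatorname{Tr}(x^ze^{-t\hat H})\simeq\operatorname{Tr}(x^ze^{-tH_0})-z\operatorname{Tr}\big(x^zT(z)e^{-tH_0}\big),\qquad T(z)=U'_z\,\frac{U_z-U}z.\tag{5.3}
$$

Let $Y=x^2A$. Conjugation by $x^z$ fixes $Y$ and sends $\theta$ to $\theta+z$. Also $Y\theta=(\theta-2)Y$, and $YS=(ASA^{-1})Y$ for operators $S$ on $M$. We can therefore write $T(z)=\sum T_{ml}(z)\theta^mY^l$, with coefficients in $\Psi^0$ that are polynomial in $z$.

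The same relations show that setting $Y=0$ respects products. It sends $-H_0$ to $\theta^2$, and so $U$ to $R(\theta)$. Modulo $\Psi^{-d-1}$ it sends $T(0)$ to $R^{-1}\partial_\theta R$, whose residue is $\rho'(\theta)$.

Rescaling $x$ on each eigenspace of $A$ gives
$$
\operatorname{Tr}\big(x^zS\,\theta^mY^le^{-tH_0}\big)=\operatorname{tr}(A^{-z/2}S)\int_0^\infty\frac{dx}x\,x^z\big[\theta^mx^{2l}e^{-t(-\theta^2+x^2)}\big](x,x).
$$
As $x\to0$ the one-dimensional heat kernel equals the free one up to $O(x^2)$. The integral therefore has a pole at $z=0$ only if $l=0$, and its residue is then $\int\frac{d\lambda}{2\pi}(i\lambda)^me^{-t\lambda^2}$.

Because of the factor $z$, the last term of (5.3) contributes only when this pole multiplies the pole in (2.2). Using (4.4),
$$
\mathcal L(t)=\int_{-\infty}^\infty\frac{d\lambda}{2\pi}\,e^{-t\lambda^2}\big(\zeta_A(0)-\rho'(i\lambda)\big)=\int_{-\infty}^\infty\frac{d\lambda}{2\pi}\,e^{-t\lambda^2}\mathcal A'(i\lambda).\tag{5.4}
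$$
A monomial $\nu^{2j+1}$ in $\mathcal A$ contributes $(4\pi t)^{-1/2}\,(2j+1)!/\big(j!\,(-4t)^j\big)$. No power above $t^{-1/2}$ occurs. Comparison with (5.2) proves both parts of (5.1), including the bound on the degree.

### 5.2. Explicit analysis: four dimensions

On a five-dimensional Einstein space $b_0=1$, $b_1=\frac23$ and $b_2=\frac1{180}\mathcal W_g^2$, where $\mathcal W$ is the Weyl tensor. The volume anomaly [18] is $L_0=\frac1{64}\int_M(E_4-\mathcal W_h^2)$, with $E_4$ the Euler density. Since $\mathcal W_g^2=x^4\mathcal W_h^2+o(x^4)$, we have $L_2=\frac1{180}\int_M\mathcal W_h^2$.

Equation (5.1) then gives $\mathcal A=\frac1{16\pi^2}\int_M(\delta c\,\mathcal W_h^2-\delta a\,E_4)$, with
$$
\delta a=\frac{\nu^3}{144}-\frac{\nu^5}{240},\qquad\delta c-\delta a=\frac\nu{180}.
$$
The first is the result of [2, 3]. The second is the formula of [9], now derived for real $\nu$ and any boundary metric. At $\nu=1$ they give the free scalar values $a=\frac1{360}$ and $c=\frac1{120}$.

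### 5.3. Explicit analysis: $C_T$ in any even dimension

By (5.1), $\mathcal A$ is an odd polynomial of degree at most $2n+1$, and its top coefficient is
$$
\frac{(-1)^n\,n!}{\pi^n(2n+1)!}\,L_0 .\tag{5.5}
$$
It is therefore determined by $L_0$ and by its values at $\nu=1,\dots,n$. We first identify those values.

For an integer $\nu=k\le n$, the formal solution with leading term $x^{-k}\beta$ contains a term $\gamma_kx^k\log x\,P_{2k}\beta$. Here $\gamma_k\neq0$ is a constant and $P_{2k}=(-\nabla^2)^k+\cdots$ is the GJMS operator [19]. The corresponding term of $w$ is $\gamma_kx^k\log x\,A^k$.

By (4.2), $UwR(-k)^{-1}$ solves the recursion for the formal solution, with an error at $x^j$ of order $j+k-d-1$. Comparing logarithms gives
$$
P_{2k}=R(k)A^kR(-k)^{-1}\quad\text{mod }\Psi^{2k-d-1}.
$$
By (2.10) and (4.4), $\mathcal A(k)$ is thus the anomaly of the free theory with action $\int\varphi P_{2k}\varphi$. The anomaly change in any of our flows is a fixed linear combination of the anomalies of Einstein gravity and of these $n$ free theories.

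For $d\ge4$, $C_T$ is a universal multiple of the term in the integrated anomaly that is quadratic in a perturbation of flat space (see [11]). It thus depends linearly on the anomaly. We normalize $\langle TT\rangle=C_T\,\mathcal I(y)/|y|^{2d}$, with $\mathcal I$ the inversion tensor, so that
$$
C_B=\frac{n!\,(n-1)!}{2(d-1)\pi^d}.
$$
We need two known values. The free theories have [20]
$$
\frac{C_T(P_{2k})}{C_B}=(-1)^{k+1}\frac{k\,(n+k)!\,(n-k)!}{(n-1)!\,(n+1)!}.\tag{5.6}
$$
Einstein gravity has anomaly $-dL_0/8\pi G$ [18], and [21]
$$
C_T=\frac{(d+1)!}{(d-1)\,\pi^n\,(n-1)!}\,\frac1{8\pi G}.
$$
By (5.5), the coefficient of $\nu^{2n+1}$ in $(C_T^{UV}-C_T^{IR})/C_B$ is then $(-1)^{n+1}/\big(n!\,(n-1)!\big)$.

The polynomial in (1.1) is odd and has this top coefficient. It also takes the values (5.6), because $\Omega(k)=0$ and $\Omega'(k)=(-1)^k(n+k)!\,(n-k)!$. This proves the equality in (1.1). The inequality follows from
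$$
n\Omega-\nu\Omega'=\Omega\,\Big(n-1+\sum_{j=1}^n\frac{2\nu^2}{j^2-\nu^2}\Big)>0,\qquad0<\nu<1.
$$

The first few cases are:

| $d$ | $(C_T^{UV}-C_T^{IR})/C_B$ |
|---|---|
| 4 | $(4\nu+5\nu^3-3\nu^5)/6$ |
| 6 | $(18\nu-7\nu^5+\nu^7)/12$ |
| 8 | $(1728\nu-820\nu^3-273\nu^5+90\nu^7-5\nu^9)/720$ |
| 10 | $(57600\nu-42152\nu^3+2046\nu^7-220\nu^9+6\nu^{11})/17280$ |

The first three agree with the polynomials of [9, 11], which were extracted from explicit heat coefficients one dimension at a time.

Unlike $\delta a$, these numbers depend on how $\mathcal O$ responds to Weyl curvature. They apply when its dual is minimally coupled to Einstein gravity, and not to every large $N$ CFT. We have not evaluated the change of $C_T$ for odd $d$, where it lies in the finite part of (4.1).

## A. Estimates for the bulk-to-boundary propagator

Here we prove (3.3) and statements (a) and (b). Fix $0<\eta<\min(\delta,2\nu,2-2\nu)$. Derivatives in $\nu$ produce only logarithms, which are absorbed by slightly decreasing $\delta$ and $\eta$.

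On the collar use the norms
$$
\|u\|_{a,s}^2=\int\frac{dx}x\,x^{-2a}\,\|A^{(s-a)/2}u(x)\|_{L^2(M)}^2 .
$$
A map from boundary functions to collar functions has *order $m$ at weight $a$* if it is bounded from $H^{s+m}(M)$ to this norm for all $s$. We need three rules.

1. If $\psi(\omega)$ is $O(\omega^{a_0})$ at $0$ and $O(\omega^{a_\infty})$ at $\infty$, then $\psi(x\sqrt A)$ has order $0$ at the weights $a_\infty<a<a_0$. This follows by rescaling on each eigenspace.
2. If $F_i$ has order $m_i$ at weight $a_i$, then $F_1^*x^zF_2$ is holomorphic for $\operatorname{Re}z>-a_1-a_2$ and has order $m_1+m_2+a_1+a_2$. This is the Cauchy–Schwarz inequality.
3. At weights $|a|<\nu$, the propagator $G_\infty$ preserves the order, also when followed by $\theta$, $\theta^2$ or $x^2A$.

For the third rule we use [22, Theorem C]. It states that, in the absence of zero modes, $G_\infty$ is bounded on $x^aL^2(X)$ for $|a|<\nu$ and gains two covariant derivatives. Now commute the wave equation with $A^{s/2}$, using nested cutoffs and a mollifier. The commutator $[V,A^{s/2}]$ is $x^2$ times an operator of order $s+1$, so it is controlled by the estimate for $s-1$. Induction, interpolation and duality give the bound for all $s$, and the local elliptic estimate supplies the derivatives.

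**An approximate solution.** Using $\log x=\log(x\sqrt A)-\frac12\log A$, write
$$
x^{d+2}(\tau+\tau'\log x)^{ij}\nabla_i\nabla_j\,w=\sum_i\mathcal N_i\,\pi_i(x\sqrt A)\,A^{\nu/2}.
$$
Here $\mathcal N_i$ has the form (2.4) with $m=0$, and $\pi_i$ is $\omega^{d+2}\psi_0$ or $\omega^{d+2}\psi_0\log\omega$. Solve
$$
\big(-(\omega\partial_\omega)^2+\nu^2+\omega^2\big)\tilde\psi_i=-\pi_i
$$
with the Bessel Green's function, so that $\tilde\psi_i$ is $O(\omega^\nu)$ at $0$ and decays exponentially. Put
$$
E_0=\Big(Uw+\sum_i\mathcal N_i\,\tilde\psi_i(x\sqrt A)A^{\nu/2}\Big)R(-\nu)^{-1}=\sum_iS_i\,\psi_i(x\sqrt A)\,A^{\nu/2}R(-\nu)^{-1}.\tag{A.1}
$$
The last sum is finite. Each $S_i$ is either even of order $0$ with constant leading symbol, or of the form (2.4). Each $\psi_i$ decays exponentially, and at $0$ it is a combination of $\omega^{\pm\nu}$ plus $O(\omega^{2-\nu})$.

The error $F=(H+\nu^2)\chi E_0$ has order $m_*=\nu-d-\delta$ at every weight below $2-\nu$. To check this, apply rule 1 to each term, writing powers of $x$ as powers of $x\sqrt A$.

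- The right side of (4.2) gives order $\nu-d-1$.
- The $\tau$-term of (3.2) acting on $w$ is cancelled, up to commutators $[A,\mathcal N_i]$.
- These commutators, the $\tau$-term acting on $(U-1)w$, and $V-x^2A$ acting on the $\tilde\psi_i$ terms all give order at most $\nu-d-1$, up to logarithms.
- The term $x^{d+\delta}V_R$ gives order $m_*$.
- Derivatives of $\chi$ give smoothing operators.

**The remainder.** Set $E=\chi E_0+v$ with $v=-G_\infty F$. By rule 3, $v$ has order $m_*$ at the weights $|a|<\nu$, and it is smoothing away from the boundary. Then $Vv$ has order $m_*$ at the weights $a$ and $a+2$, and so at all weights in between. Hence $F'=(-\theta^2+\nu^2)\chi v$ has order $m_*$ at weight $\nu+\eta$.

Solving this ordinary differential equation gives
$$
\chi v=x^\nu\alpha_1+v_1,\qquad\alpha_1=\frac1{2\nu}\int\frac{dx}x\,x^{-\nu}F'.\tag{A.2}
$$
Here $v_1$, $\theta v_1$ and $\theta^2v_1$ have order $m_*$ at weight $\nu+\eta$. The operator $\alpha_1$ has order $2\nu-d-\delta+\eta<2\nu-d$. Reading off the coefficients of $x^{\pm\nu}$ in (A.1) and (A.2) proves (3.3) and (a). The solution is unique, because one with $\beta=0$ is square integrable.

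**The operator $B(z)$.** By rule 1 and the bound on $v$, the operator $x^{z/2}EA^{-\nu/2}$ is Hilbert–Schmidt for $\operatorname{Re}z>d$. This justifies (3.5).

Consider first the terms of $B$ that contain $v$. In the collar, both $E$ and $\chi E_0$ equal $x^{-\nu}$ plus a map of order $\nu$ at weight $-\nu+\eta$. Pair that map with $v$, taken at weight $\nu-\eta/2$. Pair $x^{-\nu}$, which has order $\nu+\eta/2$ at weight $-\nu-\eta/2$, with $v_1$. The remaining pairing, of $x^{-\nu}$ with $x^\nu\alpha_1$, is $\alpha_1$ times $1/z$ plus an entire function.

By rule 2, all these terms are meromorphic for $\operatorname{Re}z>-\eta/2$, with at most a simple pole at $0$. Their order is at most $2\nu-d-\delta+\eta$. They are trace class after multiplication by $D^{-1}$, and their contribution to $\Phi$ near $z=0$ is negligible.

In the term without $v$ we may drop $\chi$, at the cost of an entire family of smoothing operators. What is left is a finite sum of integrals
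$$
\int_0^\infty\frac{dx}x\,x^z\,\psi(x\sqrt A)\,S\,\tilde\psi(x\sqrt A),\qquad S=S_i^*S_j,
$$
multiplied by $A^{\nu/2}R(-\nu)^{-1}$ on the right and by its adjoint on the left.

Work in an eigenbasis of $\sqrt A$, with eigenvalues $\kappa_a$. Expand $\psi(x\kappa_a)$ about $\kappa_b$ by Taylor's formula in $\log\kappa_a-\log\kappa_b$. With $S^{(j)}$ the $j$-fold commutator of $\log\sqrt A$ with $S$, the integral becomes
$$
\sum_{j<p}\frac1{j!}\,S^{(j)}A^{-z/2}\int_0^\infty\frac{d\omega}\omega\,\omega^z\,\big((\omega\partial_\omega)^j\psi\big)\,\tilde\psi\ +\ \text{remainder}.\tag{A.3}
$$
In $\operatorname{Re}z>-\eta$ the scalar integrals have only simple poles, at $z=2\nu$ and $z=0$.

The remainder has matrix elements $S^{(p)}_{ab}$ times a scalar integral with the same poles. Split that integral at $x=1/\kappa_a\kappa_b$ and subtract the expansions at $0$. Away from the poles it is then bounded by a power of $\kappa_a\kappa_b$ that does not depend on $p$. Since $S^{(p)}$ has order at most $-p$, the remainder has arbitrarily negative order for large $p$.

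Restore the outer factors and multiply by $zA^{z/2}$. The terms of (A.3) with classical $S$ give holomorphic even families of order $2\nu$ with local symbols, and their leading term is a multiple of $|\xi|^{2\nu}$. The terms containing a factor (2.4) are negligible. Finally, expanding $D^{-1}$ in powers of $K$ and using (2.2) continues the trace. This proves (b).
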